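# Half Giroux torsion on splices of torus knots, by explicit contact forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Min and Varvarezos proved that the splice of the left-handed trefoil with any negative torus knot carries a contact structure with separating half Giroux torsion and non-zero Ozsváth–Szabó invariant. We give a short proof that uses no Floer-theoretic computation and no convex surface theory. We write down three differential forms on the splice. The torsion layer is visible in one of them, and together they yield a symplectic filling. The proof works for any two negative torus knots.

## 1. Introduction

Write $S^1=\mathbb R/2\pi\mathbb Z$ and $T^2=S^1\times S^1$. A contact 3-manifold $(Y,\xi)$ contains *half Giroux torsion* if the layer
$$
\bigl(T^2\times[0,1],\ \ker(\cos \pi z\,dx+\sin \pi z\,dy)\bigr)
$$
embeds in it. Twice this amount of twisting obstructs strong symplectic fillability [Ga]. It also forces the contact invariant $\widehat c(\xi)\in\widehat{HF}(-Y;\mathbb Z/2)$ to vanish [GHV]. Ghiggini conjectured that, on a closed manifold, half Giroux torsion along a *separating* torus already forces $\widehat c(\xi)=0$ (see [MV, Conjecture 1.1]).

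### Known results

The *splice* of two knots in $S^3$ is the union of their exteriors, with the meridian of each glued to the Seifert longitude of the other. It is an integral homology sphere.

Min and Varvarezos disproved the conjecture [MV, Theorem 1.2]. For every negative torus knot $T_{p,q}$, they showed that the splice $Y_{p,q}$ of $T_{p,q}$ with the left-handed trefoil carries a contact structure with separating half Giroux torsion and $\widehat c\neq0$. Here torus knots must be understood to be non-trivial, so $|p|,|q|\ge2$. For the unknot the splice is $S^3$, where half Giroux torsion forces overtwistedness.

Their proof uses:

- the innermost contact structures from the classification of non-loose torus knots [EMM], and the sutured invariants of these structures;
- their bordered contact invariants, with the accompanying pairing and bypass theorems;
- a computation with immersed curves.

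Cavallo and Matkovič [CM] later found Stein fillable counterexamples on Seifert fibred spaces, using convex surface theory and planar open books. Their result does not cover the manifolds $Y_{p,q}$, which are not Seifert fibred. I know of no proof of the Min–Varvarezos theorem other than the original one.

### What is new

**Theorem.** *Let $Y$ be the splice of two non-trivial negative torus knots $K$ and $K^*$. Then $Y$ carries a positive contact structure $\xi$ such that*

1. *$\xi$ contains half Giroux torsion along the splicing torus, which separates $Y$;*
2. *$\xi$ is strongly symplectically fillable, and $\widehat c(\xi)\ne0$.*

Taking $K^*$ to be the left-handed trefoil gives [MV, Theorem 1.2] in full, on the same oriented manifolds.

The main contribution is the proof. All the ingredients listed above are replaced by a direct calculation with differential forms. The only external inputs are three standard facts about arbitrary symplectic fillings, stated in Section 2. None of them concerns torsion, knots or splices.

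The statement is also stronger in two ways. It gives fillability, and it allows both knots to be arbitrary negative torus knots. The latter answers [MV, Question 1.9] for torus knots. I do not claim that $\xi$ is isotopic to the particular structure built in [MV], and I do not treat their separate theorem on convex torsion.

### The idea, and its sources

On the exterior of a negative torus knot we build a positive and a negative contact structure, both transverse to the Seifert fibres. At the boundary, the positive one has slope close to the meridian and the negative one has slope $-1$. Splicing preserves the slope $-1$, so the negative structures glue together. We join the positive structures by turning from one meridian, through slope $-1$, to the other meridian. This is a turn of more than $\pi$, which gives the torsion. The negative structure serves only to produce a filling.

The choice of manifolds and the turn from one meridian to the other come from [MV]. Lemma 1 is the argument that Eliashberg and Thurston [ET] used for taut foliations. Perturbing contact structures tangent to circle fibres into transverse ones is classical; see [Gi, Ma]. The gluing of the negative structures is modelled on the Handel–Thurston surgery of geodesic flows [HT] and its contact version [FH].

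## 2. A criterion for fillability

A *weak filling* of a closed, positive, possibly disconnected contact 3-manifold $(Y,\xi)$ is a compact symplectic 4-manifold $(W,\Omega)$ with oriented boundary $Y$ such that $\Omega|_\xi$ is nowhere zero. We use the following facts.

- **(F1)** Each component of a weakly fillable contact 3-manifold is weakly fillable ([El, Corollary 1.4]; also [Et]).
- **(F2)** A weakly fillable contact structure on a rational homology sphere is strongly fillable ([OO]; see also [El, §4]).
- **(F3)** A strongly fillable contact structure has $\widehat c\ne0$ over $\mathbb Z/2$ ([Gh, Theorem 2.13], after [OS, Theorem 4.2]).

**Lemma 1.** *Let $Y$ be an oriented homology 3-sphere with a closed 2-form $\omega$ and 1-forms $\alpha_+,\alpha_-$ such that*
$$
\alpha_+\wedge d\alpha_+>0,\qquad \alpha_+\wedge\omega>0,\qquad
\alpha_-\wedge d\alpha_-<0,\qquad \alpha_-\wedge\omega<0. \tag{$*$}
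$$
*Then $\xi=\ker\alpha_+$ is strongly fillable and $\widehat c(\xi)\neq0$.*

*Proof.* On $[-\tau,\tau]\times Y$ consider the closed form $\Omega=\omega+d(t\alpha_+)$. Along $t=0$ we have $\Omega^2=2\,dt\wedge\alpha_+\wedge\omega>0$, and $\omega$ is nowhere zero on $\ker\alpha_\pm$. So for small $\tau$ the form $\Omega$ is symplectic, and it weakly fills $(Y,\ker\alpha_+)\sqcup(-Y,\ker\alpha_-)$. Now apply (F1), (F2) and (F3). ∎

## 3. A local computation

Let $s$ be a real function and $u,\phi$ circle-valued functions on a 3-manifold. Primes denote derivatives in $s$. Put
$$
\beta_u=\operatorname{Re}\bigl(e^{iu}(ds+i\,d\phi)\bigr)=\cos u\,ds-\sin u\,d\phi .
$$
Then $d\beta_u=-\sin u\,du\wedge ds-\cos u\,du\wedge d\phi$, so
$$
\beta_u\wedge d\beta_u=du\wedge ds\wedge d\phi. \tag{1}
$$
For functions $f(s)$ and $\rho(s)$, consider
$$
\alpha=du+f\,d\phi+\rho\,\beta_u. \tag{2}
$$
We have $d\alpha=(f'-\rho'\sin u)\,ds\wedge d\phi+\rho\,d\beta_u$, and hence
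$$
\alpha\wedge d\alpha=\bigl(f'+\rho^2-(\rho'+f\rho)\sin u\bigr)\,du\wedge ds\wedge d\phi .
$$
The coefficient is positive whenever
$$
f'+\rho^2>|\rho'+f\rho|. \tag{3}
$$
The next lemma lets us pass from $du+R\beta_u$ to $du+f\,d\phi$, with $f$ small, while keeping the contact condition.

**Lemma 2.** *Given $R,\varepsilon>0$ and $s_0\in\mathbb R$, there is a smooth solution of (3) on $\mathbb R$ such that*

- *$(f,\rho)=(0,R)$ for $s\le s_0$;*
- *$\rho=0$, $0<f<\varepsilon$ and $f'>0$ for all large $s$.*

*Proof.* Fix $0<\delta<\min(R,\varepsilon/3,1/2)$. Keep $(f,\rho)=(0,R)$ until $s=s_0+1$, and then move continuously in three stages.

1. Keep $f=0$ and solve $\rho'=-\rho^2/2$ until $\rho=\delta$.
2. Move with $(f',\rho')=(2,-1)$ until $(f,\rho)=(2\delta,0)$.
3. Keep $\rho=0$ and solve $f'=3\delta-f$ from then on.

Inequality (3) holds on each piece, endpoints included. In stage 2 this is because $0\le f\rho<1$. Since (3) is an open condition and is convex in $(f',\rho')$, it survives rounding off the three corners. ∎

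## 4. The complement of a negative torus knot

### Coordinates

Fix coprime integers $a,b\geq2$ and put $N=ab$. On $S^3\subset\mathbb C^2$ write $z_j=r_je^{i\theta_j}$. The standard orientation is given by $\mathrm{vol}=d(r_1^2)\wedge d\theta_1\wedge d\theta_2$. The negative $(a,b)$ torus knot is
$$
K=\{\bar z_1^{\,a}=z_2^{\,b}\}.
$$
It is an orbit of $X=b\,\partial_{\theta_1}-a\,\partial_{\theta_2}$, as are the circles $C_j=\{z_j=0\}$.

Choose integers $k,l$ with $la-kb=1$ and $0<l<b$. Then $k>0$. On $S^3\setminus(C_1\cup C_2)$ put
$$
w=z_2^{\,b}/\bar z_1^{\,a},\qquad x=-k\theta_1-l\theta_2 .
$$
Here $\arg w=a\theta_1+b\theta_2$, and $|w|$ increases from $0$ to $\infty$ with $r_2$. Since $la-kb=1$, the pair $(w,x)$ identifies $S^3\setminus(C_1\cup C_2)$ with $\mathbb C^*\times S^1$. We have $Xw=0$, $Xx=1$ and $K=\{w=1\}$.

Near $K$, define $s$ and $\phi$ by $s+i\phi=-\log(1-w)$. The map
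$$
y_0=\arg(\bar z_1^{\,a}-z_2^{\,b}):S^3\setminus K\to S^1
$$
satisfies $Xy_0=-N$, and near $K$ it equals $-a\theta_1-\phi$. Thus $y_0+Nx+\phi=Nx-a\theta_1$ is $X$-invariant and smooth across $K$. It therefore lifts to a real function of $w$ on a disc about $w=1$. Subtracting a cut-off of this function from $y_0$ gives a smooth map $y:S^3\setminus K\to S^1$ with
$$
Xy=-N\ \text{ everywhere},\qquad \phi=-(Nx+y)\ \text{ near }K. \tag{4}
$$

So $(s,x,y)$ are coordinates on a punctured neighbourhood of $K$, with $s\to\infty$ at $K$. On each torus $\{s=\mathrm{const}\}$, the $y$-circles are meridians. The $x$-circles are Seifert longitudes, because $dy$ generates $H^1(S^3\setminus K;\mathbb R)$ and vanishes on them.

### The closed 2-form

The form
$$
\iota_X\mathrm{vol}=d(r_2^2)\wedge d\arg w
$$
is closed. Away from $C_1\cup C_2$ it is the pull-back under $w$ of a positive area form on $\mathbb C^*$. Multiply it by a positive function of $w$, equal to $1$ outside a small disc about $w=1$, to get a closed 2-form $\omega$ on $S^3\setminus K$ with
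$$
\omega=ds\wedge d\phi\quad\text{near }K. \tag{5}
$$
For every 1-form $\alpha$, the 3-form $\alpha\wedge\omega$ has the sign of $\alpha(X)$. In particular, $dx\wedge\omega=ds\wedge dx\wedge dy$ is positive near $K$.

### The contact forms

**Proposition 3.** *Let $U$ be one of $x$, $x+y$, $x+y+\pi$, and put $n=XU$. Thus $n=1$ in the first case and $n=1-N<0$ in the other two. For every sufficiently large $R$ there is a contact form $\alpha$ on $S^3\setminus K$ such that*

- *$\alpha(X)=n$, and $\alpha\wedge d\alpha$ has the sign of $n$;*
- *$\alpha=dU+R\,\beta_U$ near $K$.*

*Proof.* On $M=S^3\setminus(K\cup C_1\cup C_2)$ let
$$
\beta=\operatorname{Re}\Bigl(e^{iU}\frac{dw}{1-w}\Bigr).
$$
Then $\beta(X)=0$. In any local holomorphic coordinate $s+i\phi$ on $\mathbb C\setminus\{0,1\}$, the form $\beta$ is a positive multiple of $\beta_u$, where $u-U$ is a function of $w$. So $Xu=n$. Also, $ds\wedge d\phi$ is a positive multiple of $\omega$. By (1), $\beta\wedge d\beta$ has the sign of $n$ everywhere on $M$.

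Fix small disjoint neighbourhoods $\{s\geq s_0\}$ of the three ends of $M$, using the following coordinates.

| end | $s+i\phi$ | $\phi$ | $u$ |
|---|---|---|---|
| $K$ ($w=1$) | $-\log(1-w)$ | $-(Nx+y)$ | $U$ |
| $C_1$ ($w=\infty$) | $\log w$ | $a\theta_1+b\theta_2$ | $U-\arg(w^{-1}-1)$ |
| $C_2$ ($w=0$) | $-\log w$ | $-a\theta_1-b\theta_2$ | $U+\arg w-\arg(w-1)$ |

Rescale $\beta$ by a positive function so that it equals $\beta_u$ on each end. Using a partition of unity, choose a 1-form $\psi$ on $M$ with $\psi(X)=n$ that equals $du$ on each end. Put
$$
\alpha=\psi+R\beta .
$$
Then $\alpha(X)=n$. On the ends, $\alpha$ has the form (2) with $(f,\rho)=(0,R)$, so $\alpha\wedge d\alpha$ has the sign of $n$. On the compact remainder of $M$ the same holds for large $R$, because $R^2\beta\wedge d\beta$ dominates.

It remains to close up the ends at $C_1$ and $C_2$. The map $U-x$ is smooth across both circles. So, modulo maps that are smooth across the circle in question, the table gives
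$$
(u,\phi)\equiv(-k\theta_1,\ a\theta_1)\ \text{ at }C_1,\qquad
(u,\phi)\equiv((b-l)\theta_2,\ -b\theta_2)\ \text{ at }C_2 .
$$
Hence the closed form $du+\gamma_j\,d\phi$ extends smoothly over $C_j$, where
$$
\gamma_1=k/a>0,\qquad \gamma_2=(b-l)/b>0 .
$$

On the end at $C_j$, replace $(0,R)$ by the solution $(f,\rho)$ of Lemma 2 with $\varepsilon=\gamma_j$. On this end, $r_j$ is a function of $s$ that has negative derivative and tends to $0$. So once $\rho$ has become $0$ we may redefine $f$, keeping $f'>0$, so that $f=\gamma_j-r_j^2$ for large $s$. These changes preserve $\alpha(X)$ and the sign of $\alpha\wedge d\alpha$. Near $C_j$ we now have
$$
\alpha=(du+\gamma_j\,d\phi)-r_j^2\,d\phi ,
$$
which extends smoothly over $C_j$. There $d\alpha=-d(r_j^2)\wedge d\phi=\iota_X\mathrm{vol}$, so $\alpha\wedge d\alpha=n\,\mathrm{vol}$, including along $C_j$. ∎

## 5. Proof of the theorem

Stars denote the objects of Section 4 for the knot $K^*$. Fix one $R$ that is large enough for Proposition 3, for both knots and all three choices of $U$.

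### Step 1. The two exteriors

On $S^3\setminus K$, let $\alpha_-$ be given by Proposition 3 with $U=x+y$.

Let $\alpha_+$ be given by Proposition 3 with $U=x$, and modify it near $K$ using Lemma 2 with $\varepsilon=1/(N+1)$. For large $s$ it becomes
$$
dx+f\,d\phi=(1-Nf)\,dx-f\,dy .
$$
Define $h(s)$ by $\tan h=f/(1-Nf)$. After rescaling $\alpha_+$ by a positive function, we have for large $s$
$$
\alpha_+=\cos h\,dx-\sin h\,dy,\qquad 0<h<\pi/4,\quad h'>0 .
$$
Since $\alpha_+(X)>0>\alpha_-(X)$, the triple $(\omega,\alpha_+,\alpha_-)$ satisfies $(*)$.

Do the same for $K^*$, except that for its negative form we take $U=x^*+y^*+\pi$. Adding $\pi$ reverses the sign of $\beta_U$.

Truncate both knot complements at large values of $s$ and $s^*$, so that the formulas for large $s$ hold near the boundaries. Call the resulting compact exteriors $E$ and $E^*$.

### Step 2. The splice

For a length $L$ to be chosen, let
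$$
Y=E\ \cup\ \bigl([0,L]\times T^2\bigr)\ \cup\ E^* .
$$
The coordinates $(s,x,y)$ on the neck $[0,L]\times T^2$ continue those of $E$, after a shift of $s$. We attach $E^*$ by
$$
(s^*,x^*,y^*)=(\mathrm{const}-s,\ y,\ x).
$$
This respects the orientation $\nu=ds\wedge dx\wedge dy$ and exchanges meridians with longitudes. So $Y$ is the splice of $K$ and $K^*$.

From now on put $u=x+y$. By (4), (5) and Step 1, on the collars at *both* ends of the neck our forms are
$$
\omega=\eta\wedge ds,\qquad
\alpha_-=du+R(\cos u\,ds+\sin u\;\eta),\qquad
\alpha_+=\cos h\,dx-\sin h\,dy, \tag{6}
$$
with $h'>0$ and the following data.

| collar | $\eta$ | $h$ |
|---|---|---|
| in $E$ | $\eta_0=N\,dx+dy$ | $h\in(0,\pi/4)$ |
| in $E^*$ | $\eta_1=-(dx+N^*dy)$ | $h=3\pi/2-h^*\in(5\pi/4,\,3\pi/2)$ |

We define the three forms on the neck by the same formulas (6). It only remains to interpolate $\eta$ and $h$.

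### Step 3. Interpolating $\eta$

Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Put
$$
\eta=\bigl(1-\chi(s/L)\bigr)\eta_0+\chi(s/L)\,\eta_1 .
$$
Then $d\eta=ds\wedge\eta'$, so $\omega$ is closed. We have
$$
du\wedge\eta_0=(1-N)\,dx\wedge dy,\qquad du\wedge\eta_1=(1-N^*)\,dx\wedge dy .
$$
Therefore $\alpha_-\wedge\omega=du\wedge\eta\wedge ds\le-\nu$. Moreover,
$$
\alpha_-\wedge d\alpha_-=R^2\,du\wedge\eta\wedge ds+R\sin u\;\alpha_-\wedge ds\wedge\eta' .
$$
The first term is at most $-R^2\nu$, and the second is uniformly $O(1/L)$. Fix $L$ so large that the sum is negative.

### Step 4. Interpolating $h$

By (1), $\alpha_+\wedge d\alpha_+=h'\nu$. Also,
$$
\alpha_+\wedge\eta_0\wedge ds=(\cos h+N\sin h)\,\nu,\qquad
\alpha_+\wedge\eta_1\wedge ds=-(N^*\cos h+\sin h)\,\nu .
$$
Since $N,N^*>1$, the first expression is positive for $0\le h\le3\pi/4$, and the second is positive for $3\pi/4\le h\le3\pi/2$. In particular, both are positive on an open interval $J$ containing $3\pi/4$.

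Extend $h$ smoothly over the neck so that
$$
h'>0,\qquad h(L/2)=3\pi/4,\qquad h\bigl([L/3,2L/3]\bigr)\subset J .
$$
Then $\alpha_+\wedge d\alpha_+>0$, and $\alpha_+\wedge\omega>0$ on each third of the neck.

So $(*)$ holds on all of $Y$. By Lemma 1, $\xi=\ker\alpha_+$ is strongly fillable and $\widehat c(\xi)\neq0$.

### Step 5. The torsion layer

The neck contains the region $\{\pi/4\le h\le5\pi/4\}$. In the torus coordinates $\tilde x=x-y$ and $\tilde y=-y$,
$$
\alpha_+=A\,d\tilde x+B\,d\tilde y,\qquad (A,B)=(\cos h,\ \sin h-\cos h).
$$
We have $A\,\partial_hB-B\,\partial_hA=1$. So as $h$ runs from $\pi/4$ to $5\pi/4$, the argument of $(A,B)$ increases from $0$ to $\pi$ with positive derivative. Write this argument as $\pi z$. Then $(\tilde x,\tilde y,z)$ identifies the region with
$$
\bigl(T^2\times[0,1],\ \ker(\cos\pi z\,d\tilde x+\sin\pi z\,d\tilde y)\bigr).
$$
This is a half Giroux torsion layer, and its tori separate $E$ from $E^*$. ∎
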